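# Trim a Rips Filtration to Linear Size

Claude

*Autonomous unpublished manuscript*

**Abstract.** Glisse and Pritam simplify a flag filtration by swapping, shifting and trimming dominated edges, without a bound on the size of the result [10]. We show that these operations can bring the Vietoris–Rips filtration down to linear size, with no approximation. For $n$ points drawn from *any* smooth compactly supported density in $\mathbb R^d$, we compute in expected time $O(n\log^2 n)$ a graph whose flag filtration has exactly the Rips persistence diagram, in all degrees and at all scales. This filtration has $O(n)$ expected simplices in each fixed dimension. The same holds for arbitrary points of the unit ball perturbed by Gaussian noise of fixed variance. For uniform points in a convex body, the number of simplices of all dimensions together is $O(n)$. Lower bounds show that the dependence on the smoothness and on the noise is optimal up to a constant factor in the exponent. We also obtain exact coresets, and a linear bound on the output of the Glisse–Pritam algorithm itself on convex bodies.

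## 1 Introduction

The main obstacle to computing the persistent homology of a Rips filtration is its size. On $n$ points it has $\Theta(n^{k+1})$ simplices of dimension $k$, and $2^n-1$ in total. The Čech filtration is equally large, but the Delaunay triangulation offers an exact replacement, of linear expected size for uniform points in a ball [8]. For the Rips filtration, two lines of work look for a substitute.

The first gives up exactness. Sheehy [17] built $(1+\varepsilon)$-approximations of linear size, and the construction has since been simplified and extended [5, 6]. The second keeps the diagram intact but has weaker guarantees. Koyama, Mémoli, Robins and Turner [14] reduce the number of triangles needed for degree one to $O(n^2)$. Their complex for degree $k$ still contains all simplices of dimension at most $k$. Edge collapse, introduced for filtrations by Boissonnat and Pritam [4] and recast by Glisse and Pritam [10], often does much better in practice. For instance, it leaves 2897 of the 499500 edges on 1000 uniform points in a square [10]. It has been analysed on Erdős–Rényi complexes [3], but we know of no size bound for geometric input.

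Some bounds are available for random points with convex support. There, homology of fixed degree vanishes with high probability beyond a scale of order $(\log n/n)^{1/d}$ [13], so the filtration can be cut at near-linear size. See [7] for limit theorems in this setting, and [9, 2] for the cost of reducing the full boundary matrix. Cutting is not possible when the data have large-scale topology, which is the case of interest in applications.

In this paper we obtain exactness and linear size together. We assign a *deadline* $\tau(x)$ to each point, and keep the edge $xy$, with its original value, if and only if $|xy|\le\min(\tau(x),\tau(y))$. For every input, all other edges can be shifted to the end of the filtration and trimmed. Randomness is needed only to bound the size. For fixed $d\ge2$ and $k\ge1$, the results are as follows.

- **Smooth:** For a compactly supported density of class $C^s$ with $s\ge(d-1)k$, the reduced $k$-skeleton has expected size $O(n)$. Nothing is assumed about the shape of the support.
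- **Smoothed:** For any points of the unit ball perturbed by Gaussian noise of standard deviation $\sigma$, as in smoothed analysis [18], the expected size is $O(n)+\sigma^{-(d-1)(k+1)}\log^{O(1)}(n/\sigma)$.
- **All dimensions:** For uniform points in a convex body, the whole reduced complex has expected size $O(n)$. On a smooth closed submanifold, this holds up to a scale independent of $n$.
- **Coreset:** For fixed $\sigma$, the diagram above the noise level is exactly that of a subset of $O(\log^d n)$ points, found in near-linear time.
- **Optimal:** For large odd $k$, smoothness of order $dk$ is necessary for *any* exact method to reach linear size. A term $\sigma^{-\Omega(dk)}$ is also unavoidable.
- **Backward:** One pass of the backward algorithm of [10] leaves $O(n)$ expected edges on uniform points in a convex body.

The rule $|xy|\le\min(\tau(x),\tau(y))$ and the use of nets come from sparse approximations [17, 5, 6]. Collapsing a Rips complex towards points near the centres of its simplices is a known device [1, 20], and our cones are those of Yao graphs [19]. The new observation is that sparsification becomes exact if, besides the net, one retains the points that have an empty cone, and that there are very few such points. Our constants are large and depend on $d$, and we report no experiments.

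Section 2 fixes the notation. Section 3 gives a criterion for trimming, and Section 4 an algorithm that satisfies it. Sections 5 and 6 bound the size. Coresets, lower bounds and the backward algorithm are treated in Sections 7, 8 and 9.

## 2 Background

**Rips filtration.** Let $X\subset\mathbb R^d$ have $n\ge3$ points. We write $|xy|$ for the Euclidean distance and $B(x,r)$ for the closed ball. The *spread* $\Delta$ is the ratio of the largest to the smallest distance in $X$. The complex $\mathcal R_t(X)$ is the flag complex of the graph of edges of length at most $t$. We consider it for $t\le T$, where $T\in(0,\infty]$ is a threshold. Any $T\ge\operatorname{diam}X$ gives the whole filtration. Homology has coefficients in a field.

**Edge collapse.** Let $N[v]$ be the closed neighborhood of a vertex in a graph. An edge $xy$ is *dominated* by $z\notin\{x,y\}$ if $N[x]\cap N[y]\subseteq N[z]$. Removing a dominated edge is a collapse of the flag complex, so the inclusion of the smaller complex is a homotopy equivalence [4]. In the language of [10], an edge that is dominated at every grade from its insertion onwards can be shifted to the end and trimmed.

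**Nets.** For each power of two $r=2^i$, $i\in\mathbb Z$, we use a subset $X_r\subseteq X$ whose points are more than $r$ apart and such that every point of $X$ is within $r$ of $X_r$. We require $X_{2r}\subseteq X_r$, and set $\lambda(x)=\sup\{r:x\in X_r\}$. Exactly one point has $\lambda=\infty$.

**Conventions.** Running times are in the real RAM model. The constants $C,c>0$ may change from line to line. For a nonnegative random variable $U$, we write $U=O_*(a)$ if $(\mathbb E\,U^p)^{1/p}=O(a)$ for every fixed $p\ge1$. Such bounds can be added and multiplied, by the inequalities of Minkowski and Hölder.

## 3 Spindles and deadlines

We first describe a region whose points dominate an edge. For $x\ne y$, let $\ell=|xy|$ and $m_a=(1-a)x+ay$. The *spindle* of $xy$ is
$$\operatorname{Sp}(x,y)=\bigcup_{0<a<1}B\big(m_a,\ a(1-a)\ell/4\big).$$

**Lemma 1 (Spindle Lemma).** *Let $z\in\operatorname{Sp}(x,y)$ and $|xp|\le\ell$. Then $|zp|<\max(\ell,|yp|)$. In particular, $z\notin\{x,y\}$.*

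*Proof.* Put $u=\max(\ell,|yp|)\le2\ell$. For $0<a<1$,
$$|pm_a|^2=(1-a)|xp|^2+a|yp|^2-a(1-a)\ell^2\le u^2-a(1-a)\ell^2 .$$
Hence $u-|pm_a|>a(1-a)\ell^2/(2u)\ge a(1-a)\ell/4$, and the triangle inequality gives the claim. For the last statement, take $p=x$ and $p=y$. ∎

Given $\tau:X\to(0,\infty]$, an edge $xy$ is *kept* if $|xy|\le\min(\tau(x),\tau(y),T)$. Let $\mathcal S_t$ be the flag complex on $X$ of the kept edges of length at most $t$. We call $\tau$ *admissible* if the following holds.

> Whenever $x,y\in X$ and $\tau(x)<|xy|\le T$, there is $z\in X\cap\operatorname{Sp}(x,y)$ with $\tau(z)\ge2|xy|$.

Increasing an admissible function keeps it admissible.

**Lemma 2 (Deadline Lemma).** *If $\tau$ is admissible, then $(\mathcal S_t)_{t\le T}$ is obtained from $(\mathcal R_t(X))_{t\le T}$ by shifting and trimming dominated edges. Every inclusion $\mathcal S_t\subseteq\mathcal R_t(X)$ is a homotopy equivalence, and the two filtrations have the same persistence diagram in every degree.*

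*Proof.* Remove the edges that are not kept in order of non-increasing length. Consider the turn of $xy$, where $\tau(x)<\ell=|xy|$, and let $z$ be given by admissibility. At a grade $t\in[\ell,T]$, the current graph contains all edges shorter than $\ell$. Its edges longer than $\ell$ are exactly the kept ones of length in $(\ell,t]$, and none of them is incident to $x$.

Let $p\in N[x]\cap N[y]$ with $p\neq z$. Then $|xp|\le\ell$, so Lemma 1 applies. If $|yp|\le\ell$, then $|zp|<\ell$ and $zp$ is present. Otherwise $yp$ is kept, and
$$|zp|<|yp|\le\min(t,\tau(p),2\ell)\le\min(t,\tau(p),\tau(z)),$$
so $zp$ is present again. Thus $z$ dominates $xy$ at every grade. The resulting homotopy equivalences are inclusions, so they commute with the maps of the filtrations. ∎

## 4 Rips simplification

We now construct admissible deadlines. Fix $\theta=2^{-6}$ and $\varepsilon=2^{-10}$. For $\varphi>0$, define the cone
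$$K_\varphi(x,y)=\{z\ne x:\ |xz|\le\varphi|xy|,\ \angle zxy\le\varphi\}.$$
The *view* of $x\in X$ is $V(x)=\{y\in X\setminus\{x\}:\lambda(y)\ge\varepsilon|xy|\}$. A pair $(x,y)$ is *open* if $y\in V(x)$, $|xy|\le2T$ and $K_\theta(x,y)\cap V(x)=\emptyset$.

**Algorithm 1** (Exact sparse Rips filtration)

1. Compute the nets $X_r$, the values $\lambda(x)$ and the views $V(x)$.
2. For each $x$, let $\rho(x)$ be the largest $|xy|$ over open pairs $(x,y)$, or $0$ if there is none.
3. Set $\tau(x)=\max(256\,\lambda(x),\ 8\rho(x))$.
4. Return the kept edges with their lengths.

Views serve only to speed up Step 2. They detect empty cones up to a factor of two.

**Lemma 3 (View Lemma).** *Let $x\neq y$ be points of $X$.*

1. *If $(x,y)$ is open, then $K_{\theta/2}(x,y)\cap X=\emptyset$.*
2. *If $|xy|\le T$ and $\rho(x)<|xy|/2$, then $K_{2\theta}(x,y)\cap X\ne\emptyset$.*

*Proof.* Every $w\in X\setminus\{x\}$ has a representative $w'\in V(x)$ with $|ww'|\le4\varepsilon|xw|$. Indeed, take a power of two $r\in[2\varepsilon|xw|,4\varepsilon|xw|)$ and a point $w'\in X_r$ within $r$ of $w$. Then $|xw|/2\le|xw'|\le2|xw|\le r/\varepsilon$. Moreover, $\angle wxw'\le\arcsin(4\varepsilon)\le\theta/2$.

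For (1), the representative of a point of $K_{\theta/2}(x,y)\cap X$ would lie in $K_\theta(x,y)$. For (2), we have $\rho(x)<|xy'|\le2T$, so $(x,y')$ is not open. Hence $K_\theta(x,y')\subseteq K_{2\theta}(x,y)$ meets $X$. ∎

**Theorem 4 (Correctness).** *For every $X$ and $T$, the function $\tau$ of Algorithm 1 is admissible. The output therefore has exactly the persistence diagram of $(\mathcal R_t(X))_{t\le T}$.*

*Proof.* Let $\tau(x)<\ell=|xy|\le T$ and $u=(y-x)/\ell$. For a point $z$, let $h(z)=\langle z-x,u\rangle$ and let $w(z)$ be its distance to the line $xy$. The set $\Gamma=\{z:w(z)\le h(z)/16\}$ is a convex cone with apex $x$. By the definition of the spindle,
$$B(x+hu,\ h/8)\subseteq\operatorname{Sp}(x,y)\qquad\text{for }0<h\le\ell/2. \tag{1}$$

We walk through $X\cap\Gamma$, starting at $z_0=x$ and strictly increasing $h$. Suppose that $h(z_i)<\ell/4$. Then $3\ell/4\le|z_iy|\le\ell$, and the angle between $y-z_i$ and $u$ is at most $(\ell/64)/(3\ell/4)=1/48$. There are two cases.

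If $\rho(z_i)\ge|z_iy|/2$, then $\tau(z_i)\ge3\ell$. In particular $z_i\ne x$, so $h(z_i)>0$ and $z_i$ is in the spindle by (1). We are done.

Otherwise Lemma 3 gives $z_{i+1}\in X\cap K_{2\theta}(z_i,y)$. The step from $z_i$ to $z_{i+1}$ has length at most $\ell/32$. Its angle with $u$ is at most $1/32+1/48<\arctan(1/16)$. Hence $z_{i+1}\in\Gamma$ and $h(z_{i+1})>h(z_i)$.

Since $X$ is finite, either the first case occurs or we reach a point $z_i$ with $\ell/4\le h(z_i)\le\ell/2$. Then take a power of two $r\in(\ell/128,\ell/64]$ and $z\in X_r$ within $r$ of $z_i$. As $w(z_i)+r\le h(z_i)/8$, the point $z$ is in the spindle by (1). Finally, $\tau(z)\ge256r>2\ell$. ∎

**Complexity.** Let $L=\log(2\Delta)$ and let $n_e$ be the number of kept edges. Steps 1–3 take time $O(nL^2)$, and Step 4 takes time $O((n+n_e)L)$.

To see this, note that only $O(L)$ scales matter. As in navigating nets [15], we descend through them while maintaining the lists $X_r\cap B(x,r/\varepsilon)$, each of size $O(1)$. To obtain $X_r$, start from $X_{2r}$, scan $X$, and add each point that has no current net point within $r$. Store every point of $X_r$ with a parent in $X_{2r}$ at distance at most $2r$. A net point within $r/\varepsilon$ of $x$ has its parent in the previous list of $x$, and each parent has $O(1)$ children. So each scale costs $O(n)$. The view $V(x)$ is the union of the lists of $x$, with $x$ removed. It has $O(L)$ points, so $\rho(x)$ costs $O(L^2)$.

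To find the kept edges with length in $(r,2r]$, where $r<T$, assign each point with $\tau>r$ to a point of $X_{r/2}$ within $r/2$. Each resulting group is a clique of kept edges, and has to be compared with $O(1)$ groups, found from the lists. The number of pairs tested is at most a constant times the sum of the squared group sizes, which is $O(n+n_e)$.

## 5 Counting the remaining simplices

Order $X$ by increasing $\tau$, breaking ties by index. Let $\deg(x)$ be the number of kept edges from $x$ to later points. Then $x$ is the first vertex of at most $2^{\deg(x)}$ simplices, and of at most $(1+\deg(x))^k$ simplices of dimension at most $k$.

We call $x$ *exposed at scale $r$* if $16\rho(x)\ge r$, and write $E_r$ for the set of such points. A point with $\tau>r/2$ is either in $E_r$ or has $\lambda>r/512$. Points of the second kind are more than $r/512$ apart. Therefore
$$\text{a ball of radius $r$ contains $O(1)$ points with $\tau>r/2$ outside $E_r$.} \tag{2}$$

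**The random model.** Let $\mu$ be a locally finite measure with support $\Omega\subseteq\mathbb R^d$. Let $x_1,\dots,x_n$ be independent points whose laws sum to $\nu=f\mu$. We say that the model is *regular up to scale $R$*, with constant $D$, if the following conditions hold for all $x,y\in\Omega$.

- **(A1)** For $0<r'\le r\le6R$, we have $\ D^{-1}(r/r')\le\mu(B(y,r))/\mu(B(y,r'))\le D(r/r')^d$.
- **(A2)** If $|xy|\le2T$, every point $m$ of the segment $xy$ is within $\theta|xm|/8$ of $\Omega$.
- **(A3)** For $0<r\le3R$, we have $\ \mu(B(y,r))\cdot\sup_{\Omega\cap B(y,2r)}f\le D\,\big(\nu(B(y,r))+1\big)$.

The term $+1$ in (A3) is what allows the density to vanish. In the next three statements we assume regularity. Their constants depend only on $d$, $D$ and a fixed number $\zeta\ge1$.

**Lemma 5 (Hole Lemma).** *Let $\alpha=2^{-21}$. For $x\in E_r$ and $0<r'\le r$, there is $v\in\Omega\cap B(x,r')$ with $B(v,\alpha r')\cap X=\emptyset$.*

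*Proof.* Take an open pair $(x,y)$ with $|xy|\ge r/16$. Let $m$ be the point of the segment $xy$ at distance $a=\theta r'/64\le\theta|xy|/4$ from $x$. By (A2), some $v\in\Omega$ is within $\theta a/8=\alpha r'$ of $m$. Then $|xv|\le r'$ and $B(v,\alpha r')\subseteq B(m,\theta a/4)\subseteq K_{\theta/2}(x,y)$. This cone misses $X$ by Lemma 3. ∎

Consider a ball that contains $\Lambda$ points on average. A hole in it has probability about $e^{-c\Lambda}$, which alone cannot pay for a clique with $2^\Lambda$ faces. However, an exposed point has holes at all smaller scales too. This confines the exposed points to a small part of the ball.

**Lemma 6 (Exposure Lemma).** *Let $y\in\Omega$, $r\le R$, $\Lambda=\nu(B(y,r))$ and $Z=|E_r\cap B(y,r)|$. Then*
$$\mathbb E\big[\zeta^Z\mathbf 1_{Z\ge1}\big]\le C\min(\Lambda,1/\Lambda).$$
*The same holds conditionally on the position of one point $x_i$, if that point is not counted in $Z$.*

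*Proof.* Let $\#U$ be the number of unconditioned points in a Borel set $U$. In both versions, independence gives
$$\mathbb E\,\zeta^{\#U}\le e^{\zeta\nu(U)},\qquad \mathbb P(\#U=0)\le e^{1-\nu(U)} . \tag{3}$$
We have $\zeta^Z\mathbf 1_{Z\ge1}\le(2\zeta)^{\#B(y,r)}-1$, so the expectation is at most $e^{2\zeta\Lambda}-1$. This settles the case $\Lambda\le1$. It remains to prove a bound of the form $Ce^{-c\Lambda}$.

*Exposure is rare.* Fix a maximal $(\alpha r/2)$-separated subset of $\Omega\cap B(y,2r)$. It has $O(1)$ points. If $Z\ge1$, Lemma 5 shows that $B(v,\alpha r/2)$ misses $X$ for one of these points $v$. By (A1) and (A3), the quantity $\nu(B(v,r'))+1$ grows by at most a constant factor when $r'\le3R$ is doubled. Since $B(y,r)\subseteq B(v,4r)$, we get $\nu(B(v,\alpha r/2))\ge c\Lambda-1$. By (3),
$$\mathbb P(Z\ge1)\le Ce^{-c_0\Lambda} \tag{4}$$
for some constant $c_0>0$.

*Exposed points occupy little room.* This is the standard argument for porous sets. Let $P=E_r\cap B(y,r)$, and let $P^a$ be the set of points of $\Omega$ within $a$ of $P$. Given $r'\le r$, take a maximal subset of $P$ with pairwise distances greater than $4r'$. For each of its points $p$, let $v_p$ be given by Lemma 5.

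The sets $\Omega\cap B(v_p,\alpha r'/2)$ are pairwise disjoint and lie in $P^{2r'}\setminus P^{\alpha r'/2}$. The balls $B(v_p,6r')$ cover $P^{\alpha r'/2}$. By (A1),
$$\mu(P^{\alpha r'/2})\le C\big(\mu(P^{2r'})-\mu(P^{\alpha r'/2})\big).$$
Thus $\mu(P^{\alpha r'/2})\le\kappa\,\mu(P^{2r'})$ for a constant $\kappa<1$. We iterate, starting from $P^r\subseteq B(y,2r)$, and use (A1) and (A3):
$$\nu\big(P^{(\alpha/4)^jr}\big)\le\kappa^j\mu(B(y,2r))\sup_{\Omega\cap B(y,2r)}f\le C\kappa^j(\Lambda+1).$$
Choose a constant $j$ such that $C\kappa^j\le\gamma:=c_0/(2\zeta^2)$.

*Conclusion.* Fix a partition of $\Omega\cap B(y,r)$ into $J=O(1)$ Borel pieces of diameter at most $(\alpha/4)^jr$. The union of the pieces that meet $P$ has $\nu$-measure at most $\gamma(\Lambda+1)$. So $\zeta^{2Z}\le\sum_U\zeta^{2\#U}$, where $U$ ranges over the deterministic family of unions of pieces that satisfy this bound. By (3),
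$$\mathbb E\,\zeta^{2Z}\le2^Je^{c_0(\Lambda+1)/2}.$$
With (4), the Cauchy–Schwarz inequality gives $\mathbb E[\zeta^Z\mathbf 1_{Z\ge1}]\le Ce^{-c_0\Lambda/4}$. ∎

Let $Y=\{x\in X:\min(\tau(x),T)>R\}$ be the set of points that outlive the scale $R$. It is empty if $T\le R$.

**Theorem 7 (Bounded degrees).** *For every $i$, we have $\mathbb E[\zeta^{\deg(x_i)}\mathbf 1_{x_i\notin Y}]\le C$. Consequently, the number of simplices of all dimensions that have a vertex outside $Y$ is $O_*(n)$.*

*Proof.* Condition on $x_i=x$. For $j\ge0$, put $r_j=2^{-j}R$ and $\Lambda_j=\nu(B(x,r_j))$. Let $Z_j$ count the points of $E_{r_j}\cap B(x,r_j)$ other than $x$.

If $x\notin Y$, choose $j$ with $r_j/2<\min(\tau(x),T)\le r_j$. The later neighbors of $x$ lie in $B(x,r_j)$ and have $\tau>r_j/2$. By (2), $\deg(x)\le C+Z_j$. Lemma 6 now gives
$$\mathbb E\big[\zeta^{\deg(x)}\mathbf 1_{x\notin Y}\big]\le C\Big(1+\sum_{j\ge0}\min(\Lambda_j,1/\Lambda_j)\Big).$$

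By (A1) and (A3), $\Lambda_{j'}\le D^22^{j-j'}(\Lambda_j+1)$ for $j'\ge j$. Let $j_0$ be the first index with $\Lambda_{j_0}\le1$. For $j\ge j_0$, we get $\Lambda_j\le2D^22^{j_0-j}$. For $j<j_0$, we get $1<\Lambda_{j_0-1}\le2D^22^{j-j_0+1}\Lambda_j$. The sum is therefore bounded by two geometric series, and is at most $8D^2$.

A simplex with a vertex outside $Y$ has its first vertex outside $Y$. So there are at most $\sum_{x\notin Y}2^{\deg(x)}$ such simplices. Taking $\zeta=2^p$ bounds the $L^p$ norm of each term. ∎

The points of $Y$ are handled by a deterministic argument. Exposed points lie locally on a bounded number of Lipschitz hypersurfaces.

**Lemma 8 (Flatness Lemma).** *Let $T=\infty$, $d\ge2$ and $k\ge1$. Suppose that $X$ lies in a ball of radius $W\ge R$, and that every ball of radius $R$ contains at most $Q$ points of $Y$. Then*
$$\sum_{x\in Y}(1+\deg(x))^k=O\Big(\log(2W/R)\,\big((W/R)^{d-1}Q\big)^{k+1}\Big).$$

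*Proof.* Note that $Q\ge1$. For $r=2^jR$ with $j\ge1$, let $A_r=\{x:\tau(x)>r/2\}\subseteq Y$. We claim that a ball of radius $r$ contains at most $a_r=C(r/R)^{d-1}Q$ points of $A_r$.

By (2), it suffices to count those in $E_r$. By Lemma 3, each is the apex of an empty cone of half-angle $\theta/2$ and radius at least $\theta r/32$. Split them into $O(1)$ classes, so that each class has diameter at most $\theta r/32$ and has all its cone axes within $\theta/4$ of one direction $u$. Neither of two points in a class lies in the cone of the other. So the line through them makes an angle greater than $\theta/4$ with $u$.

Projection along $u$ thus multiplies distances within a class by at least $\sin(\theta/4)$. A maximal $R$-separated subset of the class therefore has $O((r/R)^{d-1})$ points. The balls of radius $R$ around them cover the class, which proves the claim.

Assign to $x\in Y$ the smallest such $r$ with $r\ge\min(\tau(x),2W)$. Then $r\le4W$, and $x$ and its later neighbors lie in $A_r\cap B(x,r)$. Since $|A_r|=O((W/r)^da_r)$, the scale $r$ contributes $O((W/r)^da_r^{k+1})$. This expression is non-decreasing in $r$, because $(d-1)(k+1)\ge d$. There are $O(\log(2W/R))$ scales. ∎

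## 6 Linear size

We can now state the main result. In all four cases the output is exact, by Theorem 4.

**Theorem 9 (Linear size).** *Fix $d\ge2$ and $k\ge1$, and consider the flag complex of the output of Algorithm 1.*

**(a)** *Let the points be i.i.d. with a fixed compactly supported density $g\in C^s(\mathbb R^d)$, where $s\ge1$, and let $T=\infty$. The number of simplices of dimension at most $k$ is*
$$O_*\Big(n+n^{\frac{(d-1)(k+1)}{s+d}}\log^{k+2}n\Big).$$
*This is $O_*(n)$ if $s\ge(d-1)k$.*

**(b)** *Let $x_i=p_i+\sigma\xi_i$, where the $p_i$ are arbitrary points of the unit ball, the $\xi_i$ are independent standard Gaussian vectors and $0<\sigma\le1$. Let $T=\infty$. The number of simplices of dimension at most $k$ is*
$$O_*\Big(n+\sigma^{-(d-1)(k+1)}\log^{O(1)}(n/\sigma)\Big),$$
*uniformly in $\sigma$ and in the $p_i$.*

**(c)** *Let the points be i.i.d. with a density $g$ on a convex body $\Omega$, with $\sup g\le b\inf g$, and let $T=\operatorname{diam}\Omega$. The total number of simplices is $O_*(n)$. For fixed $d$ and $b$, the bound is uniform in $\Omega$ and $g$.*

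**(d)** *Let $\Omega$ be a smooth closed submanifold of positive dimension. There is $T>0$ such that, for i.i.d. points with a density on $\Omega$ bounded above and away from zero, the total number of simplices is $O_*(n)$.*

By conditioning on the $p_i$, part (b) covers noisy samples of any distribution on the unit ball.

*Proof.* In (a) and (b), let $\Omega=\mathbb R^d$ and let $\mu$ be the Lebesgue measure. Conditions (A1) and (A2) are clear. We will check (A3) and then use the following observation.

Suppose that all but $O_*(1)$ points lie in a fixed union of $M$ cells of a cubical grid with cells of diameter $R$. Then
$$|Y|=O_*(M)\qquad\text{and}\qquad Q=O_*(\log(2M)), \tag{5}$$
where $Q$ is the largest number of points of $Y$ in a ball of radius $R$. Indeed, by (2) and Lemma 6, the number $U$ of points of $Y$ in one cell satisfies $\mathbb E\,2^U\le C$. This gives the first bound. The largest of the $M$ counts exceeds $\log_2M+u$ with probability at most $C2^{-u}$, and a ball of radius $R$ meets $O(1)$ cells. This gives the second.

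**(a)** Here $f=ng$, and we take $R=n^{-1/(s+d)}$. On $B(y,2r)$, the function $g$ is within $Cr^s$ of its Taylor polynomial $P$ of degree $s-1$ at $y$. All norms on the space of such polynomials are equivalent. After rescaling, this shows that $\sup_{B(y,2r)}|P|$ is at most $C$ times the average of $|P|$ on $B(y,r)$. Hence
$$\mu(B(y,r))\sup_{B(y,2r)}f\le C\nu(B(y,r))+Cnr^{s+d},$$
which is (A3) for $r\le3R$. We have $M=O(R^{-d})$ and $W=O(1)$. The bound follows from Theorem 7, Lemma 8 and (5). If $s\ge(d-1)k$, then $s+d>(d-1)(k+1)$, so the second term is $o(n)$.

**(b)** Take $R=\sigma/\sqrt{\log n}$, and let $g_i$ be the density of $x_i$. Let $r\le3R$, $u\in B(y,2r)$ and $v\in B(y,r)$, so that $|uv|\le9R$. If $|up_i|\le\sigma\sqrt{2\log n}$, then $|vp_i|^2-|up_i|^2\le C\sigma^2$, and so $g_i(u)\le Cg_i(v)$. Otherwise $g_i(u)\le\sigma^{-d}/n$. Summing over $i$ gives $f(u)\le Cf(v)+\sigma^{-d}$. Integrating over $v$ gives (A3).

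Since $\mathbb E\,e^{|\xi_i|^2/4}=2^{d/2}$, we have $\mathbb P(|\xi_i|>2\sqrt{\log n})\le2^{d/2}/n$. By independence, only $O_*(1)$ points move farther than $2\sigma\sqrt{\log n}$. Let $M_\sigma=O(\sigma^{-d})$ be the number of balls of radius $\sigma$ needed to cover the $p_i$. Then (5) applies with
$$M=O(M_\sigma\log^dn). \tag{6}$$
Finally, $W=1+\sigma\max_i|\xi_i|=O_*(\sqrt{\log n})$. We conclude with Theorem 7 and Lemma 8.

**(c)** Let $\mu$ be the volume on $\Omega$ and let $R=T$. Conditions (A2) and (A3) are clear. The upper bound in (A1) follows by shrinking $\Omega\cap B(y,r)$ towards $y$.

For the lower bound, $\Omega$ contains a segment of length $r/12\le R/2$ starting at $y$. Place points $v$ on it at distances $0,2r',4r',\dots$ from $y$. There are at least $r/(24r')$ of them. The sets $\frac12\big(v+(\Omega\cap B(y,r'))\big)$ lie in $\Omega\cap B(y,r)$, have disjoint interiors, and each has volume $2^{-d}\mu(B(y,r'))$. So $D$ depends only on $d$ and $b$. As $Y=\emptyset$, Theorem 7 concludes.

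**(d)** Let $\mu$ be the volume of $\Omega$, and let $R=T$ be small. Small balls have measure comparable to $r^{\dim\Omega}$, which gives (A1). Condition (A3) is clear. Near $x$, the manifold is the graph over its tangent space of a map $\psi$ with $|\psi(v)|\le C|v|^2$, uniformly in $x$. For $y=(v,\psi(v))$, the point $m_a$ is within $|a\psi(v)-\psi(av)|\le2Ca|xy|^2$ of $\Omega$. This gives (A2) for small $T$, and Theorem 7 concludes again. ∎

**Corollary 10.** *Consider the $k$-skeleton in case (a) with $s\ge(d-1)k$ or in case (b) with fixed $\sigma$, or the whole complex in cases (c) and (d). It can be built in expected time $O(n\log^2n)$. The exact Rips diagram up to scale $T$, in degrees below $k$ or in all degrees respectively, has $O(n)$ expected points. It can be computed with $O(n^\omega)$ expected operations, for any $\omega>2$ such that matrices can be multiplied in time $O(n^\omega)$.*

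*Proof.* After rescaling in case (c), the diameter is $O_*(\sqrt{\log n})$, and the smallest distance is below $\delta$ with probability $O(n^2\delta)$. So $\log(2\Delta)=O_*(\log n)$, and Algorithm 1 takes time $O_*(n\log^2n)$.

To list the simplices, test the relevant subsets of the later neighbors of each point. This costs $O(3^{\deg(x)})$ for $x\notin Y$ and $O((1+\deg(x))^k)$ for $x\in Y$, hence $O_*(n)$ in total. The diagram of a filtration with $m$ simplices can be computed in $O(m^\omega)$ operations [16]. Our size bounds hold in all moments, so we may take expectations. ∎

## 7 Exact coresets

The large-scale part of the diagram can be obtained much faster, because it depends only on $Y$.

**Lemma 11 (Coreset Lemma).** *Let $X$ be arbitrary, $T=\infty$, $R>0$ and $Y=\{x:\tau(x)>R\}$. For every $t\ge2R$, the inclusion $\mathcal R_t(Y)\subseteq\mathcal R_t(X)$ induces isomorphisms in homology.*

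*Proof.* Raise $\tau$ to $\infty$ on $Y$. It remains admissible, and now $\mathcal R_t(Y)\subseteq\mathcal S_t$. The simplices of $\mathcal S_t\setminus\mathcal R_t(Y)$ have a vertex with $\tau\le R$, so they have diameter at most $2R$. The relative chain complex of $(\mathcal S_t,\mathcal R_t(Y))$ is therefore the same for all $t\ge2R$.

For large $t$, the complex $\mathcal R_t(Y)$ is a nonempty simplex, and $\mathcal S_t$ is contractible by Lemma 2. So the relative homology vanishes for all $t\ge2R$. We conclude by Lemma 2. ∎

The *barcode above $2R$* is obtained by intersecting each persistence interval with $[2R,\infty)$. Combining Lemma 11 with (5) and (6), and using cubic matrix reduction on the $k$-skeleton spanned by $Y$, gives the following.

**Corollary 12.** *In case (b) of Theorem 9, the barcode above $2\sigma/\sqrt{\log n}$ equals, in all degrees, that of a subset of $O_*(M_\sigma\log^dn)$ points. In degrees below $k$, it is computed exactly in expected time*
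$$O\big(n\log^2(n/\sigma)+(M_\sigma\log^dn)^{3(k+1)}\big).$$
*For a compactly supported $C^\infty$ density, the barcode above $2n^{-1/(3d(k+1))}$ in degrees below $k$ is computed exactly in expected time $O(n\log^2n)$.*

For the last statement, take $s+d=3d(k+1)$, so that $|Y|^{3(k+1)}=O_*(n)$.

## 8 Optimality

Any filtration with the Rips diagram has at least as many $k$-cells as there are intervals in degree $k$. The next theorem therefore applies to every exact reduction. Its exponents are within a factor of five of those in Theorem 9. The proof adapts the join construction of Goff [11].

**Theorem 13 (Lower bounds).** *Let $d\ge2$ and let $k$ be odd.*

**(a)** *For every $s\ge1$, there is a compactly supported $C^s$ density for which the expected number of intervals in degree $k$ is $\Omega\big(n^{(d-1)(k+1)/(4s+2d+6)}\big)$.*

**(b)** *If $n\ge\sigma^{-(d-1)/2}$ and $\sigma\sqrt{\log n}$ is small enough, there are centres $p_i$ in the unit ball for which this expectation is $\Omega\big((\sigma\sqrt{\log n})^{-(d-1)(k+1)/4}\big)$.*

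*Proof.* Write $k=2q-1$, and take pairwise non-parallel unit vectors $u_1,\dots,u_q$. Choose small disjoint balls $A_i^\pm$ centred at $\pm u_i/2$, so that two points of their union are at distance less than $1$ unless they lie in opposite balls. If $X$ lies in this union and $t\ge1$, then $\mathcal R_t(X)$ is the join of the complexes $\mathcal R_t(X\cap(A_i^+\cup A_i^-))$.

The graph of the $i$-th factor consists of two cliques and a bipartite graph between them. Suppose that this bipartite graph has at least $c_i$ components containing an edge. For each component, the cochain equal to $1$ on its edges, oriented from $A_i^-$ to $A_i^+$, is a cocycle. A combination of these cocycles can only be the coboundary of a function that is constant on both cliques, and then all its coefficients are equal. So the factor has $\beta_1\ge c_i-1$. The Künneth formula for joins gives
$$\beta_k(\mathcal R_t(X))\ge\prod_{i=1}^q\max(c_i-1,0). \tag{7}$$

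Write a point of $A_i^\pm$ as $v\pm(\frac12+h)u_i$ with $v\perp u_i$. Points in opposite balls are then at squared distance $(1+h+h')^2+|v-v'|^2$.

**(a)** On each ball, let the density be proportional to $\max(h,0)^{s+1}$ times a smooth bump function equal to $1$ near the centre. Put $\delta=n^{-2/(2s+d+3)}$ and $t=1+\delta$. An edge between opposite balls has $h,h'\le\delta$ and $|v-v'|\le2\sqrt\delta$.

For each $i$, take a grid of spacing $3\sqrt\delta$ near the origin of $u_i^\perp$, with $M=\Theta(\delta^{-(d-1)/2})$ points. Call a grid point $v_0$ *good* if both of the following hold in each of $A_i^+$ and $A_i^-$:

- some sample point has $h\le\delta/4$ and $|v-v_0|\le\sqrt\delta/2$;
- no sample point has $h\le\delta$ and $\sqrt\delta<|v-v_0|\le3\sqrt\delta$.

The first condition produces an edge between the two balls. The second confines its component to $|v-v_0|\le\sqrt\delta$. So we may let $c_i$ be the number of good points.

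Each of these regions has probability $\Theta(\delta^{s+2+(d-1)/2})=\Theta(1/n)$. Hence any choice of one grid point for each $i$ is entirely good with probability bounded away from zero. Thus $\mathbb E\prod_ic_i=\Omega(M^q)$. The right side of (7) is at least $\prod_ic_i-qM^{q-1}$, which proves (a).

**(b)** Put $\eta=3\sigma\sqrt{\log n}$. With probability at least $1/2$, no point moves by more than $\eta$. Take grids of spacing $4\sqrt\eta$ with $M=\Theta(\eta^{-(d-1)/2})$ points, where $2\le M\le n/(2q)$. Place the centres at the points $v_0\pm u_i/2$, using each position at least once.

At $t=1+2\eta$, sample points in opposite balls are adjacent exactly when they come from the same $v_0$, because $\sqrt{1+16\eta}-2\eta>1+2\eta$. So $c_i=M$, and (7) concludes. ∎

The proof of (a) also works with $s=-1$, for the uniform density on the $2q$ half-balls $\{h\ge0\}$. It gives $\Omega(n^{(d-1)(k+1)/(2d+2)})$ intervals. So convexity cannot be dropped from Theorem 9(c).

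## 9 The backward algorithm

We finally return to the backward algorithm of [10]. It visits the edges by decreasing length and delays each one for as long as it is dominated. An edge that stays dominated to the end is removed. The other edges *survive*.

One surviving edge can cause shorter ones to survive, so we have to control cascades. We do this by counting descending paths, as in continuum percolation [12].

**Theorem 14.** *Let the points be i.i.d. with a fixed density on a convex body, bounded above and away from zero. One pass of the backward algorithm on the full Rips filtration outputs $O(n)$ edges in expectation.*

*Proof.* Almost surely, all lengths are distinct. Call an edge of length $\ell$ *bare* if the ball of radius $\ell/16$ around its midpoint misses $X$.

When an edge is visited, the graph at its grade is still the Rips graph. If the edge is not bare, it is dominated there by Lemma 1. If, moreover, no longer edge sharing a vertex with it has survived, then its neighborhood never grows and it is removed.

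So every surviving edge ends a chain $e_0,\dots,e_j$ of edges of decreasing lengths, in which $e_0$ is bare and consecutive edges share a vertex. In a shortest such chain, non-consecutive edges are disjoint. The chain is then a simple path $v_0v_1\cdots v_{j+1}$.

Condition on two sample points $v_0,v_1$, and put $r=|v_0v_1|$ and $\Lambda=nr^d$. By convexity, the ball at their midpoint contains a set $U$ of probability exactly $cr^d\le1/2$, for a small constant $c$. If $v_0v_1$ is bare, then $U$ misses $X$. This has probability at most $e^{-c\Lambda/3}$. Conditionally on $U$ missing $X$, the other points are i.i.d. with a density that has at most doubled.

Under this conditioning, the expected number of continuations $v_2,\dots,v_{j+1}$ with decreasing lengths is at most $(C_0\Lambda)^j/j!$, for a constant $C_0$. The sum over $j\ge J:=\lceil2eC_0\Lambda\rceil$ is at most $1$. For $j<J$, the last edge of the path lies in $B(v_1,Jr)$. This ball contains $O((1+J^d\Lambda)^2)$ pairs of points in expectation.

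The expected number of surviving edges is therefore at most
$$Cn^2\,\mathbb E\big[(1+\Lambda)^{2d+2}e^{-c\Lambda/3}\big].$$
This is $O(n)$, since $\mathbb P(\Lambda\le u)\le Cu/n$ for all $u>0$. ∎

We do not know whether the backward algorithm also reaches linear size in cases (a) and (b) of Theorem 9. It can always be run on the output of Algorithm 1, since it preserves the diagram and adds no simplex.
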